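\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A subquadratic exponent in the Burr--Erd\H{o}s conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burr and Erd\H{o}s conjectured, and Lee proved, that the Ramsey number $r(H)$ of a $d$-degenerate graph $H$ on $n$ vertices is at most $c_dn$, where $c_d$ depends only on $d$. The best known estimate for this constant is $c_d\le 2^{O(d^2)}$. We prove that $r(H)\le 2^{O((d\log d)^{3/2})}n$. We also prove that $r(H)\le 2^{O(\delta^{-1}d\log^3d)}n^{1+\delta}$ for every $0<\delta\le1$. For graphs of degeneracy $d$ with $\log n\ge d\log^3d$, this confirms the conjecture of Conlon, Fox and Sudakov that $\log r(H)=\Theta(d+\log n)$.
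\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $r(H)$ is the smallest $N$ for which a monochromatic copy of the graph $H$ appears in every red-blue coloring of the edges of $K_N$. For complete graphs it grows exponentially. The classical bounds of Erd\H{o}s and of Erd\H{o}s and Szekeres are $2^{n/2}<r(K_n)\le4^n$ for $n\ge3$, and the base $4$ was lowered only recently \cite{CGMS}.

Sparse graphs behave very differently. Call a graph \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Burr and Erd\H{o}s \cite{BE} conjectured in 1975 that such a graph $H$ on $n$ vertices has $r(H)\le c_dn$, with $c_d$ depending only on $d$. For graphs of maximum degree $\Delta$, a linear bound was proved by Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST}. Its constant was improved by Graham, R\"odl and Ruci\'nski \cite{GRR}, by Conlon, Fox and Sudakov \cite{CFS12}, and finally by Dragani\'c and Sudakov \cite{DS}. The last of these papers gives $r(H)\le2^{O(\Delta)}n$, which matches the lower bound of \cite{GRR2} up to the constant in the exponent.

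Without a bound on the maximum degree, progress was slower. For fixed $d$, Kostochka and R\"odl \cite{KR} obtained a bound quadratic in $n$, Kostochka and Sudakov \cite{KS} reached $n^{1+o(1)}$, and Fox and Sudakov \cite{FS} sharpened this to $2^{O_d(\sqrt{\log n})}n$. Lee \cite{Lee} then proved the conjecture, with $c_d$ doubly exponential in $d$. Very recently, Chen and Lin \cite{CL} showed that $r(H)\le2^{O(dq)}n$ if $H$ is also $q$-colorable. Since one can always take $q=d+1$, this gives $c_d\le2^{O(d^2)}$. The same bound for large $n$ is stated in the concluding remarks of \cite{DS}. A conjecture of Sudakov \cite{Su} (see \cite[Conjecture 1.3]{CL}) asserts that $c_d\le2^{O(d)}$. We do not prove this conjecture, but we lower the exponent by a power of $d$.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for $d\ge2$, every $d$-degenerate graph $H$ on $n$ vertices satisfies
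$$r(H)\le2^{c(d\log d)^{3/2}}\,n.$$
\end{theorem}

We next turn to a related problem. The \emph{degeneracy} of $H$ is the least $d$ for which $H$ is $d$-degenerate. A graph with $n$ vertices and degeneracy $d$ has $r(H)\ge\max\{n,2^{d/2}\}$, and Conlon, Fox and Sudakov \cite[Conjecture 2.16]{CFS15} conjectured that $\log r(H)=\Theta(d+\log n)$. Theorem 3.1 of \cite{FS} gives $r(H)\le2^{O(d\log^2d)}n^{O(\log d)}$, and the bound of Chen and Lin proves the conjecture when $\log n\ge d^2$. Our second result is nearly optimal in $d$ and in $n$ at the same time.

\begin{theorem}\label{second}
There is an absolute constant $c$ such that, for $d\ge2$ and $0<\delta\le1$, every $d$-degenerate graph $H$ on $n$ vertices satisfies
$$r(H)\le2^{c\delta^{-1}d\log^3d}\,n^{1+\delta}.$$
In particular, the conjecture of Conlon, Fox and Sudakov holds whenever $\log n\ge d\log^3d$.
\end{theorem}

\noindent Both results are special cases of Theorem \ref{general}, which also keeps track of the chromatic number.

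In Section \ref{sec:host} we state Theorem \ref{general} and deduce it from an embedding lemma, which is proved in Section \ref{sec:embed}. Section \ref{sec:remarks} discusses what remains open. Logarithms are to base $2$, and the numerical constants are chosen for convenience.

\section{Proof of Theorems \ref{main} and \ref{second}}\label{sec:host}

We prove the following more general statement.

\begin{theorem}\label{general}
There is an absolute constant $c$ with the following property. Let $d\ge2$, $2\le q\le d+1$ and $n\ge1$ be integers, and put $\lambda=d\log^3d$ and $m=\min\{dq,\log n\}$. If
$$N\ge2^{c(\lambda+\sqrt{\lambda m})}\,n,$$
then in every red-blue coloring of the edges of $K_N$, one color contains all $d$-degenerate $q$-colorable graphs on $n$ vertices.
\end{theorem}

Take $q=d+1$. Then Theorem \ref{main} follows from $m\le2d^2$ and $\lambda=O(d^2)$, and Theorem \ref{second} follows from $c\sqrt{\lambda\log n}\le\delta\log n+c^2\lambda/\delta$. For general $q$ the exponent is $o(dq)$ whenever $q/\log^3d\to\infty$.

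Here is the plan. Greedy embedding into a set with no sparse pair of large subsets is efficient in terms of $d$, but loses a power of the maximum degree. We therefore cut $H$ into blocks, each inducing a graph of maximum degree at most $2^{2w}$, where the $b$th block has at most $2^{-bw}n$ vertices. Each block receives its own host set. The host sets are linked by dependent random choice, and each link costs much less than the factor $2^w$ gained in the size of the block. We cannot know in advance which color will be needed, so we build this chain of sets in both colors. If the construction gets stuck, we find an almost monochromatic set that can receive the rest of $H$. Otherwise the rest of $H$ eventually becomes so small that we can afford the factor $2^{O(dq)}$ of Chen and Lin.

Tuples of vertices may have repeated entries, and a tuple is \emph{in} $U$ if all its entries belong to $U$. We write $N(Q)$ for the set of common neighbors of the entries of a tuple $Q$. For the empty tuple this is the whole vertex set. We begin with a standard form of dependent random choice, which is essentially Lemma 2.2 of \cite{FS}.

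\begin{lemma}\label{drc}
Let $\epsilon,\eta>0$ and let $t,k$ be positive integers. Let $U,W$ be nonempty vertex subsets of a graph such that every vertex of $W$ has at least $\epsilon|U|$ neighbors in $U$. Then there is $U'\subset U$ with $|U'|\ge\epsilon^t|U|/2$ such that at most $2(\eta/\epsilon)^t|U|^k$ of the $k$-tuples in $U'$ have fewer than $\eta|W|$ common neighbors in $W$.
\end{lemma}

\begin{proof}
Let $T$ be a uniformly random $t$-tuple in $W$ and let $U'=N(T)\cap U$. By convexity,
$$\mathbb E|U'|=\sum_{u\in U}\left(\frac{|N(u)\cap W|}{|W|}\right)^t\ge\epsilon^t|U|.$$
Let $Y$ count the $k$-tuples in $U'$ with fewer than $\eta|W|$ common neighbors in $W$. A fixed tuple with so few common neighbors is in $U'$ with probability at most $\eta^t$, so $\mathbb EY\le y:=\eta^t|U|^k$. Hence some choice of $T$ gives $|U'|\ge\frac12\epsilon^t|U|(1+Y/y)$. As $|U'|\le|U|$, this implies both conclusions.
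\end{proof}

For vertex sets $X,Y$, not necessarily disjoint, let $e(X,Y)$ be the number of adjacent pairs in $X\times Y$.

\begin{definition}
A nonempty vertex subset $W$ of a graph is \emph{$(\rho,\epsilon)$-dense} if $e(X,Y)\ge\epsilon|X||Y|$ for all $X,Y\subset W$ of size at least $\rho|W|$. It is \emph{$\epsilon$-sparse} if it induces a subgraph of maximum degree at most $\epsilon|W|$.
\end{definition}

The next lemma is a version of the dichotomy of Graham, R\"odl and Ruci\'nski \cite{GRR}; see also \cite{FSind} and \cite[Section 3]{FS}.

\begin{lemma}\label{dichotomy}
Let $0<\rho<1$, let $h$ be a positive integer and let $\epsilon=2^{-h}$. Every graph with nonempty vertex set $U$ has a vertex subset of size at least $\frac12(\rho/2)^h|U|$ which is $(\rho,\epsilon)$-dense or $20\epsilon$-sparse.
\end{lemma}

\begin{proof}
Let $z=(\rho/2)^h|U|$ and suppose that no set of size at least $z$ is $(\rho,\epsilon)$-dense. We claim that, for $0\le i\le h$, every set $W$ of size at least $(2/\rho)^iz$ carries a probability distribution $\nu$ such that each vertex has mass at most $1/z$ and two independent samples from $\nu$ are adjacent with probability at most $2^{-i}+4\epsilon$.

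For $i=0$ take the uniform distribution. For $i\ge1$ choose $X,Y\subset W$ of size at least $\rho|W|$ with $e(X,Y)<\epsilon|X||Y|$. At least half of the vertices of $X$ have at most $2\epsilon|Y|$ neighbors in $Y$. Induction gives a distribution $\nu_1$ on these vertices. The average of $\nu_1(N(y))$ over $y\in Y$ is at most $2\epsilon$, so $\nu_1(N(y))\le4\epsilon$ for at least half of the vertices of $Y$. Induction gives a distribution $\nu_2$ on those. For $\nu=(\nu_1+\nu_2)/2$, the probability of adjacency is at most $\frac12(2^{1-i}+4\epsilon)+\frac12\cdot4\epsilon$, which proves the claim.

Apply the claim with $i=h$ and $W=U$, and select each vertex $v$ independently with probability $z\nu(v)$. The expected number of selected vertices is $z$, and the expected degree sum of the graph they induce is at most $5\epsilon z^2$. Discard the vertices whose degree in this graph exceeds $10\epsilon z$. In expectation at most $z/2$ vertices are discarded. So for some outcome at least $z/2$ vertices remain, and they form a $20\epsilon$-sparse set.
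\end{proof}

For the last part of $H$ we use the construction of Chen and Lin \cite[Lemma 2.1]{CL}. We need a tail bound in place of their moment bound, so we repeat their short argument.

\begin{lemma}\label{cliques}
Let $q\ge2$, $s\ge4$ and $M\ge2^{4qs}$ be integers. In every red-blue coloring of the edges of $K_M$ there are a color and vertex sets $V_1,\dots,V_q$ with the following property. For all integers $1\le i\le q$, $0\le j\le s$ and $x\ge32qs$, at most $2^{-sx/2}M^j$ of the $j$-tuples in $\bigcup_{\ell\ne i}V_\ell$ have fewer than $2^{-x}M$ common neighbors in $V_i$ in this color.
\end{lemma}

\begin{proof}
Let $k=2qs$ and $R=4^k\le M$. Every $R$ vertices contain a monochromatic $K_k$, so there are at least $\binom Mk/\binom Rk\ge(M/R)^k$ monochromatic copies of $K_k$. Fix a color containing at least half of them, and let $p_rM^{rs}$ be the number of ordered cliques of size $rs$ in this color. Then $p_{2q}\ge R^{-k}=2^{-8q^2s^2}$ and $p_q\le1$. Hence $p_r\ge2^{-8qs^2}p_{r-1}$ for some $r$ with $q<r\le2q$.

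Choose an ordered clique $T$ of size $rs$ uniformly at random and split it into consecutive $s$-tuples $T_1,\dots,T_r$. For $i\le q$, let $V_i$ be the common neighborhood of the entries of $T$ outside $T_i$. For every tuple $Q$ in $\bigcup_{\ell\ne i}V_\ell$, all entries of $T_i$ lie in $N(Q)\cap V_i$.

Fix $i,j,x$, and count the pairs $(T,Q)$ in which $Q$ is a $j$-tuple in $\bigcup_{\ell\ne i}V_\ell$ with $|N(Q)\cap V_i|<2^{-x}M$. There are at most $p_{r-1}M^{(r-1)s}$ choices for the entries outside $T_i$, and they determine $V_i$. There are then at most $M^j$ choices for $Q$ and at most $(2^{-x}M)^s$ for $T_i$. So the expected number of such tuples $Q$ is at most $2^{8qs^2-sx}M^j\le2^{-3sx/4}M^j$. By Markov's inequality, their number exceeds $2^{-sx/2}M^j$ with probability at most $2^{-sx/4}$. The sum of these probabilities over $i,j,x$ is at most $2q(s+1)2^{-8qs^2}<1$.
\end{proof}

\begin{definition}
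Vertex subsets $V_1,\dots,V_q$ of a graph on $N$ vertices, not necessarily disjoint, form a \emph{$(d,a)$-robust family} if the following holds. For all integers $1\le i\le q$, $0\le j\le3d$ and $x\ge a$, at most $2^{-30dx}N^j$ of the $j$-tuples in $\bigcup_{\ell\ne i}V_\ell$ have fewer than $2^{-x}N$ common neighbors in $V_i$.
\end{definition}

We can now describe the structure that we look for in one of the colors.

\begin{lemma}\label{embedding}
Let $d,h\ge2$, $2\le q\le d+1$, $w\ge dh$, $a\ge3w$, $B\ge0$ and $N\ge n\ge1$ be integers with $2^{-Bw}n\le2^{-5a}N$. Let $G$ be a graph on $N$ vertices with vertex subsets $W_b,U_b$ for $0\le b<B$, each of size at least $2^{-a}N$. Call a $4d$-tuple \emph{bad} if, for some $b$, it is in $U_b$ and has fewer than $2^{-w}|W_b|$ common neighbors in $W_b$. Suppose that
\begin{enumerate}
\item each $W_b$ is $(2^{-5w},2^{-h})$-dense, has size at least $2^{(3-b)w}n$, and lies in $U_{b'}$ for all $b'<b$;
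\item there are at most $2^{-60da}N^{4d}$ bad tuples;
\item if $N\ge2^{4a}$, then $G$ has a $(d,a)$-robust family $V_1,\dots,V_q$ with $V_i\subset U_b$ for all $i$ and $b$.
\end{enumerate}
Then $G$ contains every $d$-degenerate $q$-colorable graph on $n$ vertices.
\end{lemma}

We prove this lemma in the next section. First we use it to finish the main argument.

\begin{proof}[Proof of Theorem \ref{general}]
Let $h=\lceil\log d\rceil+7$ and $\epsilon=2^{-h}\le1/(128d)$, and set
$$t=40000dh+\left\lceil100\sqrt{dm/h}\right\rceil,\qquad w=200th,\qquad L=350wh,\qquad B^*=\left\lceil\frac{40000m+L}{w}\right\rceil.$$
Since $h=O(\log d)$, we have $L=O(th^2)=O(\lambda+\sqrt{\lambda m})$. So it suffices to treat $N=2^Ln$.

\medskip\noindent\emph{Building the chain.} Let $A_0=V(K_N)$. For $i=0,1,\dots,2B^*-1$ in turn, let $G_i$ be the red graph on $A_i$ if $i$ is even and the blue graph on $A_i$ if $i$ is odd. If at least half of the vertices of $G_i$ have degree less than $\epsilon|A_i|$, then they form a $2\epsilon$-sparse set. Otherwise, apply Lemma \ref{dichotomy} with $\rho=2^{-5w}$ to the subgraph induced by the vertices of degree at least $\epsilon|A_i|$. Either way we obtain $D_i\subset A_i$ with
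$$|D_i|\ge\tfrac14(\rho/2)^h|A_i|\ge2^{-6wh}|A_i|$$
such that one of the following holds in $G_i$.
\begin{itemize}
\item $D_i$ is $20\epsilon$-sparse. In this case we stop and put $B=\lfloor i/2\rfloor$.
\item $D_i$ is $(2^{-5w},\epsilon)$-dense, and each of its vertices has at least $\epsilon|A_i|$ neighbors in $A_i$. In this case Lemma \ref{drc} gives $A_{i+1}\subset A_i$ with $|A_{i+1}|\ge2^{-th-1}|A_i|\ge2^{-w/100}|A_i|$ such that at most $2^{1-tw/2}N^{4d}$ of the $4d$-tuples in $A_{i+1}$ have fewer than $2^{-w}|D_i|$ common neighbors in $D_i$.
\end{itemize}
If we never stop, put $B=B^*$. In both cases the second alternative occurred at all steps $i<2B$.

Let $a=(Bw+L)/5$. Then $2^{-Bw}n=2^{-5a}N$, and $a/10=Bw/50+7wh$ is an integer. Every set $A_j$ or $D_j$ that we constructed has $j\le2B+1$, and its size is at least
\begin{equation}\label{sizes}
2^{-jw/100-6wh}N\ge2^{-a/10}N.
\end{equation}
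From $B\le B^*$ we get $a\le8000m+141wh$. The choice of $t$ gives both $tw/2\ge20000dwh$ and $tw/2=100t^2h\ge10^6dm$. Adding these inequalities, we obtain
\begin{equation}\label{budget}
tw\ge122da.
\end{equation}

\medskip\noindent\emph{Choosing the color.} If $N<2^{4a}$, let $G$ be the graph of either color. If $N\ge2^{4a}$, we choose a color whose graph $G$ has a $(d,a)$-robust family inside $A_{2B}$, as follows.

Suppose that we stopped at step $i$. Let $G$ be the graph of the color not used at that step. By (\ref{sizes}), $|D_i|\ge2^{3a}\ge12d$. So every tuple in $D_i$ of length at most $3d$ has at least
$$|D_i|-3d\left(20\epsilon|D_i|+1\right)\ge|D_i|/4\ge2^{-a}N$$
common neighbors in $D_i$ in the graph $G$. Thus $V_1=\dots=V_q=D_i$ is a $(d,a)$-robust family.

Suppose instead that $B=B^*$. Then $5a\ge40000m+2L$, so $\log n\ge4a-L>m$. Therefore $m=dq$ and $a\ge8000dq$. By (\ref{sizes}), $M=|A_{2B}|\ge2^{3a}$, so we can apply Lemma \ref{cliques} to $A_{2B}$ with $s=120d$. Let $G$ be the graph of the resulting color and let $V_1,\dots,V_q$ be the resulting sets. For an integer $x\ge a$, put $x'=x-a/10$. Then $x'\ge x/2\ge32qs$, and $2^{-x}N\le2^{-x'}M$ by (\ref{sizes}). Hence, for $j\le3d$, at most $2^{-60dx'}M^j\le2^{-30dx}N^j$ of the $j$-tuples in $\bigcup_{\ell\ne i}V_\ell$ have fewer than $2^{-x}N$ common neighbors in $V_i$. So this family is $(d,a)$-robust.

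\medskip\noindent\emph{Applying Lemma \ref{embedding}.} For $0\le b<B$, let $i\in\{2b,2b+1\}$ be the step that used the color of $G$, and set $W_b=D_i$ and $U_b=A_{i+1}$. These sets have size at least $2^{-a}N$ by (\ref{sizes}), and
$$|W_b|\ge2^{-bw/50-7wh}\cdot2^Ln\ge2^{(3-b)w}n.$$
As the sets $A_j$ are nested, conditions 1 and 3 hold. By (\ref{budget}) and $2B\le2^a$, the number of bad tuples is at most $2B\cdot2^{-61da}N^{4d}\le2^{-60da}N^{4d}$, which is condition 2. Clearly $w\ge dh$ and $a\ge3w$, so Lemma \ref{embedding} completes the proof.
\end{proof}

\section{The embedding lemma}\label{sec:embed}

Throughout this section $H$ is a $d$-degenerate graph on $n$ vertices. We fix a \emph{degeneracy order} of $H$, in which each vertex has at most $d$ earlier neighbors.

We use a closure operation similar to the one in \cite[Section 4]{FS}. Given $X\subset V(H)$, repeatedly add to it a vertex with at least $2d$ neighbors in the current set, for as long as this is possible. The result $F(X)$ is the smallest superset of $X$ in which every outside vertex has fewer than $2d$ neighbors. In particular, $F(F(X)\cup Y)=F(X\cup Y)$. The set $F(X)$ spans at least $2d(|F(X)|-|X|)$ edges and at most $d|F(X)|$ edges, so
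\begin{equation}\label{closure}
|F(X)|\le2|X|.
\end{equation}

\begin{lemma}\label{layers}
If $2^w\ge4d$, then there are sets $V(H)=Z_0\supset Z_1\supset\cdots$ with $|Z_b|\le2^{-bw}n$ such that each vertex of $Z_b\setminus Z_{b+1}$ has at most $2^{2w}$ neighbors in $Z_b$ and fewer than $2d$ neighbors in $Z_{b+1}$.
\end{lemma}

\begin{proof}
Given $Z_b$, let $X$ be the set of vertices of degree more than $2^{2w}$ in $H[Z_b]$. Then $|X|\le2d\,2^{-2w}|Z_b|\le2^{-w-1}|Z_b|$. Let $Z_{b+1}=F(X)$, with the closure taken in $H[Z_b]$, and apply (\ref{closure}).
\end{proof}

The vertices of very large degree are embedded first. They have too many neighbors for a union bound to protect them all. Following Lee \cite{Lee}, we embed them at random and allow a few of them to have unusually small candidate sets. We add one further rule. If a vertex outside this part of $H$ is endangered by the images of its neighbors, then it joins this part and is embedded in the same way.

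\begin{lemma}\label{random}
Let $d\ge2$, $2\le q\le d+1$ and $a\ge\max\{d,10\}$ be integers. Let $G$ be a graph on $N\ge\max\{n,2^{4a}\}$ vertices with a $(d,a)$-robust family $V_1,\dots,V_q$. Let $\mathcal D$ be a family of tuples of vertices of $G$ which contains at most $2^{-30da}N^j$ tuples of each length $0\le j<2d$. Suppose that $H$ is $q$-colorable, and that $S_0\subset V(H)$ has size at most $2^{-4a}N$ and contains every vertex of degree more than $2^{5a}$.

Then there are a set $S\supset S_0$ with $|S|\le2^{-3a}N$ and an embedding of $H[S]$ into $G[V_1\cup\dots\cup V_q]$ such that each vertex outside $S$ has fewer than $2d$ neighbors in $S$, and their images can be listed as a tuple not in $\mathcal D$.
\end{lemma}

\begin{proof}
Let $x^*=\lfloor\frac14\log N\rfloor\ge a$. We first reserve separate vertices for candidate sets of different sizes. Give the vertices of $G$ independent random labels, using the label $x\in\{1,2,\dots\}$ with probability $2^{-x}$. Consider an index $i$, a tuple $Q$ of length less than $3d$, and an integer $x\in[a,x^*]$ with $|N(Q)\cap V_i|\ge2^{-x}N$. The expected number of vertices of $N(Q)\cap V_i$ with label $x$ is at least $2^{-2x}N\ge\sqrt N$. By Chernoff's inequality, the probability that there are fewer than $2^{-2x-1}N$ of them is at most $e^{-\sqrt N/8}$. There are at most $N^{4d}\le2^{\log^2N}$ triples $(i,Q,x)$, and $N\ge2^{40}$. So we may fix a labeling in which this happens for none of the triples.

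\medskip\noindent\emph{The process.} Fix a proper coloring $\chi:V(H)\to\{1,\dots,q\}$. At any moment, let $Q(v)$ be the tuple of images of the embedded neighbors of $v$, listed in the order of embedding. In round $1$ we embed $S_1=F(S_0)$. After round $r$, let $Y_r$ be the set of vertices $v\notin S_r$ with $Q(v)\in\mathcal D$. If $Y_r$ is empty, we finish with $S=S_r$. Otherwise we put $S_{r+1}=F(S_r\cup Y_r)$ and embed $S_{r+1}\setminus S_r$ in round $r+1$. Within each round we follow the degeneracy order. Thus $Q(v)$ has length less than $3d$ when the turn of $v$ comes.

At that moment $v$ receives a \emph{level}. This is the least integer $x\ge a$ with $|N(Q(v))\cap V_{\chi(v)}|\ge2^{-x}N$, or $\infty$ if there is none. We map $v$ to a uniformly random unused vertex of $N(Q(v))\cap V_{\chi(v)}$ with label $x$. However, if $x>x^*$, or if there are fewer than $2^{-3x}N$ such vertices, the process \emph{fails} and halts without embedding $v$.

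\medskip\noindent\emph{Probability estimates.} Fix a vertex $v$, an integer $z\ge a$ and a family $\mathcal B$ of $j$-tuples. Consider the event that at least $j$ neighbors of $v$ are embedded, the first $j$ of them have levels at most $z$, and their images in order form a member of $\mathcal B$. This event has probability at most
\begin{equation}\label{spread}
|\mathcal B|\left(2^{3z}/N\right)^j.
\end{equation}
Indeed, condition on the history up to a moment when a neighbor of $v$ of level at most $z$ is about to be embedded. It then takes any prescribed image with probability at most $2^{3z}/N$. Applying this $j$ times and summing over $\mathcal B$ gives (\ref{spread}).

For an integer $x\ge a$, let $p_x$ be the maximum over $v$ of the probability that $v$ receives a level greater than $x$. We claim that
\begin{equation}\label{tail}
p_x\le2^{-10x}.
\end{equation}
The neighbors of $v$ that are embedded before $v$ belong to a fixed set of at most $2^{5a}$ vertices. If $v\notin S_0$, take the set of all its neighbors. If $v\in S_0$, take the set of its earlier neighbors in the degeneracy order. If $v$ receives a level greater than $x$, then $Q(v)$ is a tuple in $\bigcup_{\ell\ne\chi(v)}V_\ell$ with fewer than $2^{-x}N$ common neighbors in $V_{\chi(v)}$. Either some previously embedded neighbor of $v$ has level greater than $2x$, or we can use (\ref{spread}) with $z=2x$. By robustness,
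$$p_x\le2^{5a}p_{2x}+\sum_{j<3d}2^{-30dx}2^{6xj}\le2^{5a}p_{2x}+2^{-12dx}.$$
When $2x\ge x^*$ the first term can be omitted, since no embedded vertex has level greater than $x^*$. This proves (\ref{tail}) for such $x$. For smaller $x$, downward induction gives $p_x\le2^{5a-20x}+2^{-24x}\le2^{-10x}$, as claimed.

Let $Y$ be the union of all the sets $Y_r$ formed by the process. A vertex of $Y$ lies outside $S_0$, so it has at most $2^{5a}$ neighbors. By (\ref{tail}), and by (\ref{spread}) with $z=a$, every vertex $v$ satisfies
$$\mathbb P[v\in Y]\le2^{5a}p_a+\sum_{j<2d}2^{-30da}2^{3aj}\le2^{1-5a}.$$
Since $n\le N$ and $x^*\ge\frac15\log N$, Markov's inequality now gives the following bounds.
\begin{itemize}
\item The probability that $|Y|>2^{-4a}N$ is at most $2^{1-a}$.
\item The probability that some vertex receives a level greater than $x^*$ is at most $N2^{-10x^*}\le1/N$.
\item The probability that, for some integer $x>a$, at least $2^{-3x}N$ vertices receive level $x$ is at most $\sum_{x>a}2^{3x-10(x-1)}\le2^{-a}$.
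\end{itemize}
Fix an outcome in which none of these events occurs. Each $S_r$ lies in $F(S_0\cup Y)$, so $|S_r|\le4\cdot2^{-4a}N<2^{-3a}N$ by (\ref{closure}). Hence, for every $x\ge a$, including $x=a$, fewer than $2^{-3x}N$ vertices receive level $x$. Only these vertices use images with label $x$. So a vertex of level $x$ always has at least $2^{-2x-1}N-2^{-3x}N\ge2^{-3x}N$ available images, and the process does not fail. The sets $S_r$ grow strictly, so the process finishes, and the final set $S$ has the required properties.
\end{proof}

It remains to embed the blocks. We track tuples with many bad extensions as in \cite[Lemma 2.5]{FS}, and inside each block we use the greedy embedding of \cite{GRR}.

\begin{proof}[Proof of Lemma \ref{embedding}]
Let $\gamma=2^{-7a}$. For $0\le j\le4d$, call a $j$-tuple \emph{dangerous} if it is an initial segment of at least $(\gamma N)^{4d-j}$ bad tuples, and \emph{safe} otherwise. We record three facts.
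\begin{itemize}
\item[(a)] There are at most $2^{-30da}N^j$ dangerous $j$-tuples. Indeed, by condition 2 their number is at most $2^{-60da}\gamma^{-4d}N^j$. In particular, the empty tuple is safe.
\item[(b)] If $Q$ is safe and has length less than $4d$, then $(Q,y)$ is dangerous for fewer than $\gamma N$ vertices $y$. This is immediate from the definition.
\item[(c)] A safe $j$-tuple in $U_b$ has at least $2^{-w}|W_b|$ common neighbors in $W_b$. Otherwise all of its $|U_b|^{4d-j}\ge(\gamma N)^{4d-j}$ extensions to a $4d$-tuple in $U_b$ would be bad.
\end{itemize}

Let $H$ be $q$-colorable, and take the sets $Z_b$ from Lemma \ref{layers}. Let $S_0$ consist of $Z_B$ and all vertices of degree more than $2^{5a}$ in $H$. Then
$$|S_0|\le2^{-Bw}n+2dn\,2^{-5a}\le(2d+1)2^{-5a}N\le2^{-4a}N.$$
If $S_0$ is empty, let $S$ be empty. Otherwise $N\ge2^{4a}$, and by condition 3 and (a) we can apply Lemma \ref{random} with $\mathcal D$ the family of dangerous tuples. In both cases we have embedded a set $S\supset S_0$ of size at most $2^{-3a}N$, and its image lies in every $U_b$. Each $v\notin S$ has fewer than $2d$ neighbors in $S$, and their images form a safe tuple $Q(v)$.

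The blocks $H_b=Z_b\setminus(Z_{b+1}\cup S)$, $0\le b<B$, partition the remaining vertices. We embed $H_b$ into $W_b$ for $b=B-1,\dots,0$ in turn, following the degeneracy order inside each block. Whenever we embed a vertex $u$, we append its image to $Q(v)$ for every unembedded neighbor $v$ of $u$ in a different block. For $v\in H_b$, the entries of $Q(v)$ are images of neighbors of $v$ in $S\cup Z_{b+1}$. Hence $Q(v)$ always has length less than $4d$, and by condition 1 it is a tuple in $U_b$.

While $H_b$ is being embedded, let $C(v)$, for unembedded $v\in H_b$, be the set of vertices of $W_b$ adjacent to the images of all embedded neighbors of $v$. We maintain two properties.
\begin{itemize}
\item[(i)] $Q(v)$ is safe for every unembedded vertex $v$ of $H$.
\item[(ii)] If $v\in H_b$ is unembedded and has $j$ embedded neighbors in $H_b$, then $|C(v)|\ge2^{-w-jh}|W_b|$.
\end{itemize}
When we start a block, (ii) follows from (i) and (c). Since $j\le d$ and $dh\le w$, property (ii) implies $|C(v)|\ge2^{-2w}|W_b|$.

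Suppose that the next vertex is $u\in H_b$. We exclude three kinds of vertices from $C(u)$.

First, for each unembedded neighbor $v\in H_b$ of $u$, we exclude the vertices of $W_b$ with fewer than $2^{-h}|C(v)|$ neighbors in $C(v)$. As $W_b$ is $(2^{-5w},2^{-h})$-dense, there are fewer than $2^{-5w}|W_b|$ of them. There are at most $2^{2w}$ choices of $v$, so this excludes at most $2^{-3w}|W_b|$ vertices.

Second, for each unembedded neighbor $v\notin H_b$ of $u$, we exclude the vertices $y$ for which $(Q(v),y)$ is dangerous. Since $u\notin S_0$, fact (b) shows that this excludes at most $2^{5a}\gamma N=2^{-2a}N\le2^{-3w}|W_b|$ vertices.

Third, we exclude the vertices already used. Their number is at most
$$|S|+|Z_b|\le2^{-3a}N+2^{-bw}n\le2\cdot2^{-3w}|W_b|.$$

Altogether we exclude at most $4\cdot2^{-3w}|W_b|<2^{-2w}|W_b|\le|C(u)|$ vertices. Mapping $u$ to any remaining vertex of $C(u)$ extends the embedding and preserves (i) and (ii). Once $H_0$ is finished, we have a copy of $H$ in $G$.
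\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Together with the lower bound of \cite{GRR2}, Theorem \ref{main} shows that the best constant in the Burr--Erd\H{o}s conjecture satisfies
$$2^{\Omega(d)}\le c_d\le2^{O((d\log d)^{3/2})}.$$
Sudakov's conjecture that the lower bound is the truth remains open. So does the general case of the conjecture of Conlon, Fox and Sudakov when $\log n=o(d\log^3d)$.

Our exponent comes from two competing requirements. One link of the chain must cost less than one block gains, which forces $t\log d=O(w)$. Bad tuples must also be rare inside the last host sets, whose density may be as small as $2^{-\Theta(d^2)}$. In (\ref{budget}) this forces $tw=\Omega(d^3)$. Improving the power $3/2$ in this way seems to require a choice of the later host sets that is guaranteed not to concentrate on the bad tuples of the earlier ones.

Finally, we used that a set which is sparse in one color is almost complete in the other, so the proof is specific to two colors. The bound $2^{O(d^2)}n$ of Chen and Lin holds for any fixed number of colors. It would be interesting to obtain a subquadratic exponent for three colors.

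\end{document}
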